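\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HOD}{\mathsf{HOD}}
\newcommand{\OD}{\mathsf{OD}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\cp}{\operatorname{crit}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rge}{\operatorname{rge}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Crit}{\operatorname{Crit}}
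\newcommand{\rest}{\restriction}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bd}{\boldsymbol{\delta}}

\begin{document}

\title[Every uncountable regular cardinal below $\Theta$ is club $\Theta$-Berkeley]{$\AD^+$ implies that every uncountable regular cardinal below $\Theta$ is club $\Theta$-Berkeley}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cardinal $\kappa<\Theta$ is $\Theta$-Berkeley if for each transitive $N\supseteq\kappa$ of size $<\Theta$, the critical points of the elementary embeddings $j:N\to N$ are unbounded in $\kappa$. It is club $\Theta$-Berkeley if they always include a club in $\kappa$. We prove from $\AD^+$ that (1) a cardinal below $\Theta$ of uncountable cofinality is club $\Theta$-Berkeley exactly when it is regular (see Theorem~\ref{club}), and (2) every uncountable cardinal below $\Theta$ is $\Theta$-Berkeley (see Theorem~\ref{all}). This answers both parts of a question of Blue and Sargsyan.

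The main tool is that the iterates of a mouse whose direct limit maps obey a suitable bound at a measurable cardinal form a directed system, whether or not that cardinal is a cutpoint (see Theorem~\ref{directed}). We also show that $\Theta$ cannot be replaced by $\Theta^+$ in any model of $\AD+V=L(\wp(\bR))$ (see Theorem~\ref{optimal}).
\end{abstract}

\maketitle

\section{Introduction}

By Kunen's theorem \cite{Kunen}, the Axiom of Choice forbids a nontrivial elementary embedding of $V_{\lambda+2}$ into itself. Woodin's Berkeley cardinals \cite{BKW} go far in the opposite direction: every transitive set containing such a cardinal has self-embeddings with critical points cofinal in it. Blue and Sargsyan \cite{BS} discovered that a local form of this property follows from determinacy.

We use their terminology. Let $\kappa<\lambda$ be cardinals, and consider the transitive sets $N\supseteq\kappa$ that are in bijection with an ordinal below $\lambda$. Then $\kappa$ is \emph{$\lambda$-Berkeley} if, for each such $N$, the set of critical points of elementary embeddings $j:N\to N$ is unbounded in $\kappa$. It is \emph{club} (respectively \emph{$\omega$-club}) \emph{$\lambda$-Berkeley} if this set always contains a club (respectively an $\omega$-club) in $\kappa$.

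Assuming $\AD^+$, it is shown in \cite{BS} that $\omega_1$ is club $\Theta$-Berkeley, that the regular Suslin cardinals are $\omega$-club $\Theta$-Berkeley, and that the limit Suslin cardinals and the projective ordinals $\bd^1_{2n}$ are $\Theta$-Berkeley. The question is then raised \cite[Question 8.1]{BS} whether some uncountable cardinal below $\Theta$ fails to be $\Theta$-Berkeley, and whether all regular cardinals are club $\Theta$-Berkeley. We settle both parts.

\begin{theorem}\label{club}
Assume $\AD^+$. Let $\kappa<\Theta$ be a cardinal of uncountable cofinality. Then $\kappa$ is club $\Theta$-Berkeley if and only if $\kappa$ is regular.
\end{theorem}

Thus $\omega_2$, $\omega_{\omega+1}$ and the $\bd^2_1$ of $L(\bR)$ are all club $\Theta$-Berkeley. For singular cardinals, only the club has to be given up.

\begin{theorem}\label{all}
Assume $\AD^+$. Then every uncountable cardinal $\kappa<\Theta$ is $\Theta$-Berkeley.
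\end{theorem}

The first case not covered by \cite{BS} is $\omega_3$. Recall that a \emph{limit club $\Theta$-Berkeley cardinal} is a club $\Theta$-Berkeley cardinal which is a limit of $\Theta$-Berkeley cardinals. The two theorems together identify these.

\begin{corollary}
Assume $\AD^+$. A cardinal $\kappa<\Theta$ of uncountable cofinality is limit club $\Theta$-Berkeley if and only if it is weakly inaccessible.
\end{corollary}

The bound on the size of $N$ is shown in \cite[\S9]{BS} to be sharp in $L(\bR)$ and in the minimal model of $\AD_\bR+{}$``$\Theta$ is regular''. It is in fact sharp in every natural model of determinacy.

\begin{theorem}\label{optimal}
Assume $\AD+V=L(\wp(\bR))$. There is a transitive $N\supseteq\Theta$ of size $\Theta$ such that every elementary $j:N\to N$ is the identity on $\Theta$. Hence no cardinal $\kappa\leq\Theta$ is $\Theta^+$-Berkeley.
\end{theorem}

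Our proofs of Theorems \ref{club} and \ref{all} take two ideas from \cite{BS}. One is to obtain $j$ by relating the limits of two subsystems of a directed system of mice. The other is to use derived models to see that $j$ preserves $N$. The subsystems in \cite{BS} consist of the iterations that omit an extender whose critical point is a cutpoint, and they are analyzed by full normalization. Ours are defined by a bound on the direct limit map. They exist at every measurable cardinal of the limit, and ordinary comparison suffices to analyze them. Singular cardinals need a further argument, in which different measurable cardinals are played against each other.

The study of closure points in direct limits of mice goes back to Steel's theorem that uncountable regular cardinals below $\Theta$ are measurable in $L(\bR)$ \cite[\S8]{OIMT}. A version of Lemma~\ref{closure} for hod mice appears in work of Blue, Larson and Sargsyan \cite[\S3]{BLS}. Lemma~\ref{many} is due, for $L(\bR)$, to Jackson, Ketchersid, Schlutzenberg and Woodin \cite{JKSW}. We prove both in the form we need. We do not know whether $\AD^+$ can be weakened to $\AD$; see Section~\ref{towards}.

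\section{Preliminaries}

The background theory is $\ZF$. We write $\ot(X)$ for the order type of a set of ordinals $X$.

Predicates can be absorbed into transitive sets as in \cite{BKW}. Given an infinite transitive $T$ and $f\subseteq T$, let $N(T,f)$ be the transitive closure of $\{\langle T,f\rangle\}$. The pair $\langle T,f\rangle$ is the only member of $N(T,f)$ that belongs to no other member. So every elementary self-embedding of $N(T,f)$ fixes $T$ and $f$, and restricts to an elementary self-embedding of $(T,\in,f)$.

\subsection{Inner model theory}
Our premice are those of \cite{OIMT}, built over a real and relative to a fixed iteration strategy $\Psi$, as in \cite{BS}. A cardinal of a premouse is \emph{measurable} if it is the critical point of a total extender on the sequence. For an extender $E$, $\nu(E)$ is the supremum of $\cp(E)^+$ and the strict supremum of the generators of $E$.

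Let $\T$ be a normal tree on a passive premouse $\R\vDash\ZFC-\mathsf{Powerset}$, with last model $\Q$, whose main branch $b$ does not drop. For $\xi\in b$ we write $\M_\xi$ for the $\xi$th model, and $i_{0,\xi}:\R\to\M_\xi$ and $i_{\xi,b}:\M_\xi\to\Q$ for the branch embeddings. Set $i=i_{0,b}$. The following facts are standard (see \cite[\S\S2--3]{OIMT} and \cite[\S3]{JKSW}). In them, $E$ is the extender applied to $\M_\xi$ along $b$, and $\mu=\cp(E)$.
\begin{itemize}
\item[(T1)] $\mu$ is measurable in $\M_\xi$, $\mu=\cp(i_{\xi,b})$, and $\wp(\mu)^{\M_\xi}=\wp(\mu)^\Q$. Also $\nu(E)\leq i_E(\mu)$, and the extenders applied later along $b$ have critical points $\geq\nu(E)$.
\item[(T2)] For any $\xi'\in b$, each member of $\M_{\xi'}$ is $i_{0,\xi'}(f)(a)$ for some $f\in\R$ and some finite tuple $a$ of ordinals below $\sup\{\nu(F):F\text{ is used in }i_{0,\xi'}\}$.
\item[(T3)] $i_E$ is continuous at each regular cardinal of $\M_\xi$ other than $\mu$.
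\item[(T4)] (Initial segment condition.) $E\rest\gamma\in\Ult(\M_\xi,E)$ for all $\gamma<\nu(E)$. If $E$ has a generator other than $\mu$, then $\mu$ is measurable in $\Ult(\M_\xi,E)$.
\end{itemize}
For an ordinal $\zeta$ of $\Q$, put $\Hull^i(\zeta)=\{i(f)(a):f\in\R,\ a\in\zeta^{<\omega}\}$.

\begin{lemma}\label{branch}
Suppose $\zeta\notin\Hull^i(\zeta)$. Then there are $\xi\in b$ and an extender $E$ applied to $\M_\xi$ along $b$ such that, setting $\mu=\cp(E)$ and $\mu^*=i_{\xi,b}(\mu)$,
\[\rge(i_{\xi,b})\subseteq\Hull^i(\zeta)\qquad\text{and}\qquad\mu\leq\zeta<\nu(E)\leq\mu^*.\]
\end{lemma}
\begin{proof}
Let $\xi\in b$ be least such that either $\M_\xi$ is the last model, or the extender $E$ applied to it along $b$ has $\nu(E)>\zeta$. By (T1) and (T2), $\rge(i_{\xi,b})\subseteq\Hull^i(\zeta)$. So $\zeta\notin\rge(i_{\xi,b})$. It follows that $\M_\xi$ is not the last model and that $\mu\leq\zeta$.
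\end{proof}

Note that $\rge(i_{\xi,b})$ is disjoint from $[\mu,\mu^*)$.

\subsection{Derived models}
Our supply of mice comes from the following theorem, which rests on work of Woodin, Steel and Sargsyan (see \cite{SW, SaSt}). It is the existence of \emph{coarse tuples} \cite[Definition 4.5 and Theorems 4.3 and 4.7]{BS}, in the form applied in the proof of \cite[Theorem 7.1]{BS}.

\begin{theorem}\label{mice}
Assume $\AD^+$. Let $\lambda$ lie below some Suslin cardinal other than the largest one. Then there are an iteration strategy $\Psi$ and a model $W=L^\Psi_\alpha(\bR)$ of $\ZF-\mathsf{Powerset}+\AD^++{}$``$\Theta$ exists'' such that $\lambda<(\bd^2_1)^W$ and, for a Turing cone of $x$, there is a countable $\Psi$-mouse pair $(\mP,\Sigma)$ over $x$ with the following properties. Here $\delta$ is the least Woodin cardinal of $\mP$.
\begin{enumerate}
\item $\mP$ has exactly $\omega$ Woodin cardinals and is $\omega$-small relative to $\Psi$.
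\item $W$, with its predicate for $\Psi$, is the derived model of $(\mP,\Sigma)$, as computed by any $\bR$-genericity iteration of $\mP$ via $\Sigma$.
\item The direct limit map $\pi^\Sigma_{\mP,\infty}$ sends the least ${<}\delta$-strong cardinal of $\mP$ to $(\bd^2_1)^W$.
\item If $\beta<\delta$ is a successor cardinal and a cutpoint of $\mP$, then $\Sigma_{\mP|\beta}\in W$.
\end{enumerate}
\end{theorem}

These properties pass to the countable nondropping $\Sigma$-iterates of $\mP$ by trees below $\delta$. For (2), a genericity iteration of the iterate is a tail of one of $\mP$. For (4), the mice $\mP|\beta$ have unique strategies, so by (2) this clause is a first order property of $\mP$. Definability in $W$ always allows the predicate for $\Psi$.

\section{Minimal counterexamples and their direct limits}\label{setup}

We assume $\AD^+$ through Section~\ref{singular}.

\textbf{The main ideas.} We will work in a direct limit $\mH$ of countable mice. Fix a measurable cardinal $\tau$ of $\mH$ and a suitable $\eta<\tau$. Keep only those mice whose image in $\mH$ meets $\tau$ inside $\eta$. These turn out to form a directed subsystem, so their images make up an elementary substructure of $\mH$, which grows with $\eta$. Collapsing the inclusion between two of these substructures gives an order preserving map $j$ on ordinals. We choose the bounds so that a mouse can recover its own bound using its derived model. This makes $j$ preserve every set definable in $W$, including a least counterexample. What remains is to locate the critical point of $j$.

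\subsection{Choosing a counterexample}
For $\kappa\leq\lambda<\Theta$ and $A\subseteq\lambda^2$, let $\Crit(\kappa,\lambda,A)$ be the set of $\eta<\kappa$ for which there is an elementary $j:(\lambda,A)\to(\lambda,A)$ with $j\rest\eta=\mathrm{id}$ and $j(\eta)\neq\eta$. Call $(\kappa,\lambda,A)$ a counterexample
\begin{itemize}
\item \emph{of the first kind} if $\kappa$ is an uncountable regular cardinal and $\Crit(\kappa,\lambda,A)$ contains no club in $\kappa$;
\item \emph{of the second kind} if $\kappa>\omega_1$ is a cardinal and $\Crit(\kappa,\lambda,A)$ is bounded in $\kappa$.
\end{itemize}
If $N\supseteq\kappa$ is transitive and of size $<\Theta$, then $(N,\in)$ is isomorphic to some $(\lambda,A)$ by a map that is the identity on $\kappa$. So our task is to show that there are no counterexamples.

Fix one of the two kinds, and suppose that there is a counterexample of that kind. Let $\lambda$ be the least second coordinate of one. By the Coding Lemma (see \cite{KW}), the existence of a counterexample with second coordinate at most the length of a given prewellordering of $\bR$ is projective in that prewellordering. By Woodin's $\Sigma^2_1$-reflection theorem \cite{StTr}, $\lambda$ is therefore at most the length of a Suslin, co-Suslin prewellordering. The supremum of such lengths is a limit of Suslin cardinals (see \cite{Jackson}), so Theorem~\ref{mice} applies to $\lambda$. Fix $\Psi$ and $W$ as there.

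By the Coding Lemma again, $W$ contains every bounded subset of $\Theta^W$. So it is correct about counterexamples with second coordinate at most $\lambda$, and $\lambda$ is definable in $W$. There is a surjection from $\alpha\times\bR$ onto $W$ that is definable over $W$. Minimizing the ordinal, we obtain a counterexample $(\kappa,\lambda,A)$ of the given kind that is definable in $W$ from a real. Choose $x$ in the cone of Theorem~\ref{mice} computing this real, and let $(\mP,\Sigma)$ be the associated pair. Thus
\begin{equation}\label{definable}
\kappa,\ \lambda\text{ and }A\text{ are definable in $W$ from $x$.}
\end{equation}

The ordinal $(\bd^2_1)^W$ is a limit cardinal, and the least ${<}\delta$-strong cardinal of $\mP$ is a limit of cutpoints. So after replacing $\mP$ by an iterate, we have a successor cutpoint cardinal $\beta<\delta$ of $\mP$ with $\pi^\Sigma_{\mP,\infty}(\beta)>\lambda^{++}$. Set $\K=\mP|\beta$.

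\subsection{The direct limit}
An \emph{iterate} is the last model of a finite stack of countable normal trees on $\K$ via $\Sigma$, none of which drops along its main branch. The phrase ``$\mS$ is an iterate of $\R$'' is understood in the same way. The usual theory of directed systems of mice \cite[\S\S3, 4, 6 and 8]{OIMT} gives the following.
\begin{itemize}
\item[(D1)] Each iterate satisfies $\ZFC-\mathsf{Powerset}$ and has no Woodin cardinals. As a $\Psi$-premouse it has a unique $\omega_1$-iteration strategy, which belongs to $W$ by Theorem~\ref{mice}(4).
\item[(D2)] If $\mS$ is an iterate of $\R$, then the iteration map $\pi_{\R,\mS}$ is elementary and does not depend on the stack.
\item[(D3)] The comparison of countably many iterates by least disagreement has countable length and ends in a common iterate, without drops on the main branches. In a comparison of two iterates, no extender used on one side is compatible with an extender used on the other.
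\end{itemize}
Let $\mH$ be the direct limit of all iterates. Since $\beta$ is a successor cutpoint cardinal, $\mH$ has height $\pi^\Sigma_{\mP,\infty}(\beta)>\lambda^{++}$. For an iterate $\R$, let $\pi_\R:\R\to\mH$ be the direct limit map, and put
\[X_\R=\rge(\pi_\R),\qquad z_\R=\pi_\R^{-1}(z)\quad(z\in X_\R).\]
By (D3), for every $\R$ and every countable $Z\subseteq\mH$, there is an iterate $\Q$ of $\R$ \emph{by a single normal tree} such that $Z\subseteq X_\Q$. By (D1), the system of iterates of $\R$, its limit $\mH$, and its direct limit maps are definable in $W$ from $\R$, uniformly in $\R$.

The next lemma isolates the derived model argument of \cite[\S3]{BS}.

\begin{lemma}\label{indisc}
Let $\mS$ be an iterate of $\R$, let $a\in\R$, and let $\varphi$ be a formula. Then
\[W\vDash\varphi[\R,a,x]\iff W\vDash\varphi[\mS,\pi_{\R,\mS}(a),x].\]
\end{lemma}
\begin{proof}
Run the stacks leading from $\K$ to $\R$ and on to $\mS$ on the model $\mP$. This gives iterates $\R^+$ and $\mS^+$ of $\mP$ and an iteration map $\pi^+:\R^+\to\mS^+$. Because $\beta$ is a regular cardinal of $\mP$, $\R$ is an initial segment of $\R^+$, $\pi^+(\R)=\mS$, and $\pi^+\rest\R=\pi_{\R,\mS}$.

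An $\bR$-genericity iteration of $\R^+$ above the height of $\R$ fixes $\R$ and $a$, and its derived model is $W$. By the homogeneity of the Levy collapse, $W\vDash\varphi[\R,a,x]$ if and only if $\R^+$ satisfies that its derived model is forced to satisfy $\varphi[\R,a,x]$. The same holds for $\mS^+$, $\mS$ and $\pi_{\R,\mS}(a)$. Now use the elementarity of $\pi^+$.
\end{proof}

The remaining two lemmas of this section are well known.

\begin{lemma}\label{cof}
Let $\tau$ be a regular cardinal of $\mH$. Then $\cf(\tau)>\omega$ if and only if $\tau$ is measurable in $\mH$.
\end{lemma}
\begin{proof}
Suppose $\tau$ is not measurable, and $\tau\in X_\R$. By (T1) and (T3), all iteration maps from $\R$ are continuous at $\tau_\R$. So the countable set $X_\R\cap\tau$ is cofinal in $\tau$.

Suppose $\tau$ is measurable, and let $Z\subseteq\tau$ be countable. Choose $\R$ with $Z\cup\{\tau\}\subseteq X_\R$, and let $\mS$ be the ultrapower of $\R$ by a measure on $\tau_\R$. Then $Z\subseteq\pi_\mS(\tau_\R)<\tau$.
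\end{proof}

\begin{lemma}\label{hull}
Let $\mS$ be an iterate of $\R$, and let $\tau\in X_\R$ be measurable in $\mH$. Every subset of $\tau_\mS$ in $\mS$ has the form $\pi_{\R,\mS}(g)(a)$, where $a\in\tau_\mS^{<\omega}$ and $g\in\R$ maps $\tau_\R^{<\omega}$ into $\wp(\tau_\R)$.
\end{lemma}
\begin{proof}
Such functions $g$ are themselves coded by subsets of $\tau_\R$. So by induction on the length of the stack, it suffices to treat one normal tree. Let $\xi\in b$ be least such that $\M_\xi$ is the last model or $\cp(i_{\xi,b})>i_{0,\xi}(\tau_\R)$. Then $i_{0,\xi}(\tau_\R)=\tau_\mS$, the models $\M_\xi$ and $\mS$ have the same subsets of $\tau_\mS$, and $i_{\xi,b}$ fixes these subsets. Each extender $E$ used in $i_{0,\xi}$ has critical point at most the current image of $\tau_\R$, so $\nu(E)\leq\tau_\mS$. The lemma follows from (T2).
\end{proof}

Lemma~\ref{hull} applies equally to subsets of $\tau_\mS^n$ and to functions $\tau_\mS^{<\omega}\to\tau_\mS$.

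\section{Bounded iterates form a directed system}

Throughout this section, $\tau\leq\lambda$ is a measurable cardinal of $\mH$, and all iterates mentioned have $\tau$ in the range of their direct limit maps.

\begin{definition}
$\Cl(\R,\tau)$ is the set of $\eta<\tau$ that are closed under every function $f:\tau^{<\omega}\to\tau$ in $X_\R$. For $\eta\in\Cl(\R,\tau)$, set
\[I(\R,\tau,\eta)=\{\mS:\mS\text{ is an iterate of $\R$ and }X_\mS\cap\tau\subseteq\eta\},\qquad
X(\R,\tau,\eta)=\bigcup_{\mS\in I(\R,\tau,\eta)}X_\mS.\]
\end{definition}

Since $\tau$ is regular in $\mH$ and $\cf(\tau)>\omega$, the set $\Cl(\R,\tau)$ is club in $\tau$, with least element $\sup(X_\R\cap\tau)$. In particular $\R\in I(\R,\tau,\eta)$. If $\mS$ is an iterate of $\R$, then $\Cl(\mS,\tau)\subseteq\Cl(\R,\tau)$.

\begin{lemma}\label{closure}
Let $\eta\in\Cl(\R,\tau)$, let $\Q$ be an iterate of $\R$ by a normal tree with main branch $b$, and let $\zeta=\ot(X_\Q\cap\eta)$. If $\zeta<\tau_\Q$, then there is $\xi\in b$ such that
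\[i_{0,\xi}(\tau_\R)=\zeta=\cp(i_{\xi,b}).\]
\end{lemma}
\begin{proof}
The ordinals of $\Q$ below $\zeta$ are exactly those that $\pi_\Q$ maps into $\eta$. As $\eta\in\Cl(\R,\tau)$, it follows that
\[\Hull^i(\zeta)\cap\tau_\Q=\zeta.\]
So Lemma~\ref{branch} applies, and gives $\xi$, $E$, $\mu$ and $\mu^*$. Since $\tau_\Q\in\rge(i_{\xi,b})$ and $\tau_\Q>\mu$, we have $\mu^*\leq\tau_\Q$. Since $\mu^*\in\Hull^i(\zeta)$ and $\mu^*>\zeta$, we have $\mu^*\geq\tau_\Q$. Hence $\mu=i_{0,\xi}(\tau_\R)$.

It remains to rule out $\mu<\zeta$. In that case, for each $f:\mu\to\mu$ in $\M_\xi$, the ordinal $i_{\xi,b}(f)(\mu)$ belongs to $\Hull^i(\zeta)\cap\tau_\Q$. Therefore
\[i_E(f)(\mu)\leq i_{\xi,b}(f)(\mu)<\zeta<\nu(E).\]
Given $f$, apply this to the function sending $\alpha$ to the least inaccessible above $\max(\alpha,f(\alpha))$. We get an inaccessible $\gamma$ of $\Ult(\M_\xi,E)$ with $\max(\mu,i_E(f)(\mu))<\gamma<\nu(E)$. By (T4), $E\rest\gamma\in\Ult(\M_\xi,E)$, and there it witnesses the Shelah property of $\mu$ for $f$. So $\mu$ is Shelah, and hence Woodin, in $\Ult(\M_\xi,E)$. This contradicts (D1).
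\end{proof}

\begin{theorem}\label{directed}
Let $\eta\in\Cl(\R,\tau)$ and $I=I(\R,\tau,\eta)$.
\begin{enumerate}
\item If $\mS\in I$, then $\eta\in\Cl(\mS,\tau)$.
\item Any two members of $I$ have a common iterate in $I$.
\item If $\mS\in I$, then $X(\mS,\tau,\eta)=X(\R,\tau,\eta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), let $f:\tau^{<\omega}\to\tau$ be in $X_\mS$. By Lemma~\ref{hull}, $f=g(a)$ for some $g\in X_\R$ and some tuple $a$ from $X_\mS\cap\tau\subseteq\eta$. Since $\eta$ is closed under the function $(a',c)\mapsto g(a')(c)$, it is closed under $f$. Clause (3) is immediate from (1) and (2).

For (2), let $\mS_0,\mS_1\in I$. Compare them by least disagreement, obtaining normal trees $\T_0$ and $\T_1$ with a common last model $\Q$. Towards a contradiction, suppose $\Q\notin I$. Then $\zeta=\ot(X_\Q\cap\eta)<\tau_\Q$.

By (1), Lemma~\ref{closure} applies to both trees. So for $k=0,1$ there is a model $\M^k$ on the main branch of $\T_k$ such that, letting $e_k:\M^k\to\Q$ be the branch embedding,
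\[\tau_{\M^k}=\zeta=\cp(e_k).\]
Let $E_k$ be the extender applied to $\M^k$ along the main branch. By (T1), the models $\M^0$, $\M^1$ and $\Q$ have the same subsets of $\zeta$. Each $\M^k$ is an iterate of $\R$. Writing $\sigma_k=\pi_{\R,\M^k}$, we get from (D2) that
\[e_0\circ\sigma_0=\pi_{\R,\Q}=e_1\circ\sigma_1.\]

Let $Z\subseteq\zeta^n$ be in $\M^0$. By Lemma~\ref{hull}, $Z=\sigma_0(g)(a)$, where $a\in\zeta^{<\omega}$ and $g:\tau_\R^{<\omega}\to\wp(\tau_\R^n)$ is in $\R$. Put $Z'=\sigma_1(g)(a)\subseteq\zeta^n$. Both $e_0$ and $e_1$ fix $a$, so
\[e_0(Z)=\pi_{\R,\Q}(g)(a)=e_1(Z').\]
Intersecting with $\zeta^n$ gives $Z=Z'$. Thus $e_0(Z)=e_1(Z)$ for every such $Z$.

By (T1), $E_k\rest\nu(E_k)$ is derived from $e_k$. So $E_0$ and $E_1$ agree below $\min(\nu(E_0),\nu(E_1))$. That is, they are compatible, contrary to (D3).
\end{proof}

We now let each iterate choose its own bound.

\begin{definition}\label{selector}
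A \textbf{selector} at $\tau$ is an assignment $\R\mapsto\eta_\R\in\Cl(\R,\tau)$ such that
\begin{enumerate}
\item $\eta_\R$ is definable in $W$ from $\R$, $\tau_\R$ and $x$, uniformly in $\R$, and
\item $\eta_\mS=\eta_\R$ whenever $\mS\in I(\R,\tau,\eta_\R)$.
\end{enumerate}
Given a selector, let $Y_\R=X(\R,\tau,\eta_\R)\cap\Ord$, and let $e_\R:\ot(Y_\R)\to Y_\R$ be the increasing enumeration.
\end{definition}

Suppose $\mS$ is an iterate of $\R$. Then $\eta_\R\leq\eta_\mS$, since otherwise $\mS\in I(\R,\tau,\eta_\R)$, contrary to clause (2). Also $\mS\in I(\R,\tau,\eta_\mS)$, so Theorem~\ref{directed}(3) gives
\begin{equation}\label{depends}
Y_\mS=X(\R,\tau,\eta_\mS)\cap\Ord.
\end{equation}
Thus, as $\mS$ ranges over the iterates of $\R$, the set $Y_\mS$ depends only on $\eta_\mS$ and increases with it. In particular $Y_\R\subseteq Y_\mS$. Note also that $X_\R\cap\Ord\subseteq Y_\R$ and $Y_\R\cap\tau\subseteq\eta_\R$.

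\begin{theorem}\label{embedding}
Fix a selector at $\tau$.
\begin{enumerate}
\item Every $\R_0$ has an iterate $\R$ with $\ot(Y_\R)\geq\lambda$.
\item If $\ot(Y_\R)\geq\lambda$ and $\mS$ is an iterate of $\R$, then $j=e_\mS^{-1}\circ e_\R\rest\lambda$ is an elementary embedding of $(\lambda,A)$ into itself.
\item If, in addition, $z=\min(Y_\mS\setminus Y_\R)$ exists and is below $\kappa$, then $\ot(Y_\R\cap z)\in\Crit(\kappa,\lambda,A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By \eqref{depends}, the sets $Y_\R$, for $\R$ an iterate of $\R_0$, form a family indexed by a subset of $\tau$. They cover the ordinals of $\mH$. If all had order type below $\lambda$, their increasing enumerations would give a map from $\tau\times\lambda$ onto $\lambda^{++}$, which is impossible.

(2) Let $Z\subseteq\lambda^n$ be definable in $W$ from $x$, and let $\vec\alpha\in\lambda^n$. We show that
\begin{equation}\label{preserve}
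\vec\alpha\in Z\iff j(\vec\alpha)\in Z.
\end{equation}
By Theorem~\ref{directed}(2), there are $\R'\in I(\R,\tau,\eta_\R)$ and $a\in\R'$ with $\pi_{\R'}(a)=e_\R(\vec\alpha)$. Both $\R'$ and $\mS$ belong to $I(\R,\tau,\eta_\mS)$, so they have a common iterate $\mS'$ in this set. By Definition~\ref{selector}(2), $\eta_{\R'}=\eta_\R$ and $\eta_{\mS'}=\eta_\mS$. By \eqref{depends}, then, $e_{\R'}=e_\R$ and $e_{\mS'}=e_\mS$.

By Definition~\ref{selector}(1), the statement
\[e_{\R'}^{-1}(\pi_{\R'}(a))\in Z\]
is expressed in $W$ by a formula with parameters $\R'$, $a$, $\tau_{\R'}$ and $x$. It says that $\vec\alpha\in Z$. The same formula with parameters $\mS'$, $\pi_{\R',\mS'}(a)$, $\tau_{\mS'}$ and $x$ says that $e_\mS^{-1}(e_\R(\vec\alpha))\in Z$. So \eqref{preserve} follows from Lemma~\ref{indisc}.

By \eqref{definable}, we may take $Z=\lambda$, and so $j[\lambda]\subseteq\lambda$. We may also take for $Z$ any relation definable over $(\lambda,A)$ without parameters, and so $j$ is elementary.

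(3) Let $\eta=\ot(Y_\R\cap z)$, so that $\eta\leq z<\kappa\leq\lambda$. The maps $e_\R$ and $e_\mS$ agree below $\eta$, while $e_\mS(\eta)=z<e_\R(\eta)$. Hence $j\rest\eta=\mathrm{id}$ and $j(\eta)>\eta$.
\end{proof}

\section{Regular cardinals are club $\Theta$-Berkeley}

\begin{proof}[Proof of Theorem~\ref{club}]
Suppose first that $\kappa$ is singular. Let $f:\cf(\kappa)\to\kappa$ be increasing, continuous and cofinal, and let $N=N(L_\kappa,f)$. An elementary $j:N\to N$ with critical point above $\cf(\kappa)$ fixes every member of $\rge(f)$. So a tail of the club $\rge(f)$ contains no critical points, and $\kappa$ is not club $\Theta$-Berkeley.

For the other direction, suppose towards a contradiction that there is a counterexample of the first kind. Fix $(\kappa,\lambda,A)$, $W$, $x$ and $\mH$ as in Section~\ref{setup}. Then
\[B=\kappa\setminus\Crit(\kappa,\lambda,A)\]
is stationary in $\kappa$ and definable in $W$ from $x$. By Lemma~\ref{cof}, $\kappa$ is measurable in $\mH$. For each iterate $\R$ with $\kappa\in X_\R$, let
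\[C_\R=\{\eta\in\Cl(\R,\kappa):\eta\subseteq X(\R,\kappa,\eta)\}.\]

\begin{claim}
$C_\R$ contains a club in $\kappa$.
\end{claim}
\begin{proof}
Each $\alpha<\kappa$ lies in $X_\mS$ for some iterate $\mS$ of $\R$, and $X_\mS\cap\kappa$ is bounded in $\kappa$. So there is a least $g(\alpha)\in\Cl(\R,\kappa)$ with $\alpha\in X(\R,\kappa,g(\alpha))$. Every member of $\Cl(\R,\kappa)$ that is closed under $g$ belongs to $C_\R$. Since $\kappa$ is regular, these ordinals form a club.
\end{proof}

We can therefore define $\eta_\R=\min(B\cap C_\R)$.

\begin{claim}
$\R\mapsto\eta_\R$ is a selector at $\kappa$.
\end{claim}
\begin{proof}
The definability requirement is clear. Let $\mS\in I(\R,\kappa,\eta_\R)$. By Theorem~\ref{directed}(3), $C_\mS=C_\R\cap\Cl(\mS,\kappa)$. By Theorem~\ref{directed}(1), $\eta_\R\in\Cl(\mS,\kappa)$. Hence $\eta_\mS=\eta_\R$.
\end{proof}

Use Theorem~\ref{embedding}(1) to choose $\R$ with $\ot(Y_\R)\geq\lambda$. Let $\mS$ be an iterate of $\R$ with $\eta_\R\in X_\mS$. Since $\eta_\R\in C_\R$, we have $Y_\R\cap\kappa=\eta_\R$, and so $\min(Y_\mS\setminus Y_\R)=\eta_\R$. By Theorem~\ref{embedding}(3), $\eta_\R\in\Crit(\kappa,\lambda,A)$. But $\eta_\R\in B$, a contradiction.
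\end{proof}

\section{Uncountable cardinals are $\Theta$-Berkeley}\label{singular}

Theorem~\ref{club} covers $\omega_1$. To prove Theorem~\ref{all}, we suppose that there is a counterexample of the second kind, and fix $(\kappa,\lambda,A)$, $W$, $x$ and $\mH$ as in Section~\ref{setup}.

We will use selectors at measurable cardinals $\tau<\kappa$ of $\mH$. Such a $\tau$ may be singular in $V$, so we can no longer close off to make $Y_\R\cap\tau$ an ordinal. The critical point of $j$ may then fall far below $\tau$. We show that this cannot happen for too many $\tau$.

\subsection{The measurable cardinals of $\mH$}
The first lemma adapts \cite[Lemma 2.7]{JKSW} and its proof.

\begin{lemma}\label{many}
The measurable cardinals of $\mH$ below $\kappa$ have order type $\kappa$.
\end{lemma}
\begin{proof}
Suppose their order type is $\rho<\kappa$. Let $\gamma=\max(\rho,\omega_1)<\kappa$, and fix $\R$ with $\gamma,\kappa\in X_\R$. Put
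\[H(\zeta)=\{f(a):f\in X_\R,\ a\in\zeta^{<\omega}\},\qquad G=\{\zeta\in(\gamma,\kappa):\zeta\notin H(\zeta)\}.\]
By induction, every ordinal below $\kappa$ is $f(a)$ for some $f\in X_\R$ and some tuple $a$ from $(\gamma+1)\cup G$. As $X_\R$ is countable and $\kappa$ is a cardinal, we reach a contradiction once we show $|G|\leq|\gamma|$.

\begin{claim}
Let $\zeta\in G$. Then $\cf(\zeta)=\omega$. Moreover, there is a least measurable cardinal $\tau(\zeta)$ of $\mH$ above $\zeta$, we have $\tau(\zeta)\leq\kappa$, and $H(\zeta)\cap[\zeta,\tau(\zeta))=\emptyset$.
\end{claim}
\begin{proof}
Let $\Q$ be an iterate of $\R$ by one normal tree, with $\zeta\in X_\Q$. Then $\zeta_\Q\notin\Hull^i(\zeta_\Q)$. Let $\xi$, $E$, $\mu$ and $\mu^*$ be given by Lemma~\ref{branch} for $\zeta_\Q$.

Both $\gamma_\Q$ and $\kappa_\Q$ are in $\rge(i_{\xi,b})$, so $\gamma_\Q<\mu$ and $\mu^*\leq\kappa_\Q$. Each measurable of $\Q$ below $\kappa_\Q$ is definable from $\kappa_\Q$ and an ordinal below $\gamma_\Q$, and is therefore in $\rge(i_{\xi,b})$. So $\Q$ has no measurables in $[\mu,\mu^*)$.

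In particular $\mu$ is not measurable in $\Q$, and by (T4) it is the only generator of $E$. Since $\zeta_\Q<\nu(E)$, it follows from (T1) and (T2) that $\zeta_\Q\in\Hull^i(\mu+1)$. Hence $\zeta_\Q=\mu$. So $\zeta$ is regular and not measurable in $\mH$, and $\cf(\zeta)=\omega$ by Lemma~\ref{cof}.

Finally, by (T1), $\mu^*$ is the least measurable of $\Q$ above $\mu$. The set $\Hull^i(\mu)$ is contained in $\rge(i_{\xi,b})$, so it misses $[\mu,\mu^*)$. Applying $\pi_\Q$ to this fact, one function at a time, gives the rest of the claim.
\end{proof}

For each measurable $\tau\leq\kappa$ of $\mH$, let $G_\tau=\{\zeta\in G:\tau(\zeta)=\tau\}$. If $\zeta<\tau$ is a limit of members of $G_\tau$, then $H(\zeta)\cap[\zeta,\tau)=\emptyset$ by the claim, and so $\zeta\in G_\tau$. Thus $G_\tau$ is closed in $\tau$ and consists of ordinals of cofinality $\omega$. So $\ot(G_\tau)\leq\omega_1$. Therefore $G$ injects into $(\rho+1)\times\omega_1$, as required.
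\end{proof}

Call a measurable cardinal of $\mH$ a \emph{successor measurable} if it is not a limit of measurable cardinals of $\mH$.

\begin{lemma}\label{short}
If $\tau<\kappa$ is a successor measurable and $\tau\in X_\R$, then $\ot(\Cl(\R,\tau))=\omega_1$.
\end{lemma}
\begin{proof}
Let $\eta\in\Cl(\R,\tau)$, and let $\Q$ be an iterate of $\R$ by one normal tree, with $\eta\in X_\Q$. By Lemma~\ref{closure} and (T1), $\eta_\Q$ is regular in $\Q$. The supremum of the measurables below $\tau$ belongs to $X_\R\cap\tau$, so it is below $\eta$. Hence $\eta$ is regular and not measurable in $\mH$, and $\cf(\eta)=\omega$. So $\Cl(\R,\tau)$ is a club, in an ordinal of uncountable cofinality, all of whose members have cofinality $\omega$.
\end{proof}

\subsection{Playing two measurable cardinals against each other}

\begin{proof}[Proof of Theorem~\ref{all}]
Fix $\gamma<\kappa$ with $\Crit(\kappa,\lambda,A)\subseteq\gamma$. Let $M$ be the set of successor measurables of $\mH$ in $(\gamma,\kappa)$. By Lemma~\ref{many}, $|M|=\kappa$. We will reach a contradiction by injecting $M$ into $\gamma+1$.

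For $\tau\in M$ and an iterate $\R$ with $\tau\in X_\R$, let
\[\eta^\tau_\R=\sup(X_\R\cap\tau).\]
This is a selector at $\tau$. Let $Y^\tau_\R$ be the associated set of ordinals, and let $h^\tau(\R)$ be the least ordinal not in $Y^\tau_\R$. By \eqref{depends}, whenever $\mS_0$ and $\mS_1$ are iterates of $\R$,
\begin{equation}\label{monotone}
\eta^\tau_{\mS_0}\leq\eta^\tau_{\mS_1}\ \Longrightarrow\ h^\tau(\mS_0)\leq h^\tau(\mS_1).
\end{equation}

\begin{claim}
$h^\tau(\R)<\gamma$.
\end{claim}
\begin{proof}
Otherwise $\gamma\subseteq Y^\tau_\R$. This persists to iterates of $\R$, so by Theorem~\ref{embedding}(1) we may assume that $\ot(Y^\tau_\R)\geq\lambda$. Let $\mS$ be an iterate of $\R$ with $\eta^\tau_\R\in X_\mS$. Then $z=\min(Y^\tau_\mS\setminus Y^\tau_\R)$ satisfies $\gamma\leq z\leq\eta^\tau_\R<\kappa$. By Theorem~\ref{embedding}(3), $\ot(Y^\tau_\R\cap z)$ belongs to $\Crit(\kappa,\lambda,A)$. But this ordinal is at least $\gamma$.
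\end{proof}

Define
\[s(\tau)=\sup\{h^\tau(\R):\R\text{ is an iterate with }\tau\in X_\R\}\leq\gamma.\]
The function $h^\tau$ does not decrease on passing to an iterate. So by (D3), the supremum may be computed over the iterates of any one $\R$ with $\tau\in X_\R$. It is not attained: if $\mS$ is an iterate of $\R$ with $h^\tau(\R)\in X_\mS$, then $h^\tau(\mS)>h^\tau(\R)$.

\begin{claim}
$s$ is injective on $M$.
\end{claim}
\begin{proof}
Let $\sigma,\tau\in M$ be distinct, and fix $\R$ with $\sigma,\tau\in X_\R$. By symmetry we may assume that $h^\tau(\R)\leq h^\sigma(\R)$. This inequality is a statement in $W$ about $\R$, $\tau_\R$ and $\sigma_\R$. By Lemma~\ref{indisc},
\begin{equation}\label{dominate}
h^\tau(\mS)\leq h^\sigma(\mS)\quad\text{for every iterate $\mS$ of $\R$.}
\end{equation}

Let $(\R_\theta:\theta<\omega_1)$ be the linear iteration of $\R$ by the order $0$ measure on $\tau_\R$ and its images. By (T3), each $\pi_{\R,\R_\theta}$ is continuous at $\sigma_\R$. So $\eta^\sigma_{\R_\theta}=\eta^\sigma_\R$, and $h^\sigma(\R_\theta)=h^\sigma(\R)$ by \eqref{monotone}.

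On the other hand, each step of the iteration is discontinuous at the current image of $\tau_\R$. So $(\eta^\tau_{\R_\theta}:\theta<\omega_1)$ is a strictly increasing sequence from $\Cl(\R,\tau)$. By Lemma~\ref{short}, it is cofinal in $\tau$.

Now let $\mS$ be any iterate of $\R$, and choose $\theta$ with $\eta^\tau_\mS\leq\eta^\tau_{\R_\theta}$. By \eqref{monotone} and \eqref{dominate},
\[h^\tau(\mS)\leq h^\tau(\R_\theta)\leq h^\sigma(\R_\theta)=h^\sigma(\R).\]
Therefore $s(\tau)\leq h^\sigma(\R)<s(\sigma)$.
\end{proof}

So $s$ injects $M$ into $\gamma+1$, which is the desired contradiction.
\end{proof}

\section{Towards $\AD$}\label{towards}

The proofs above depend on $\AD^+$ through $\Sigma^2_1$-reflection and Theorem~\ref{mice}. We have not been able to do without it.

\begin{question}
Do Theorems \ref{club} and \ref{all} follow from $\AD$ alone?
\end{question}

The range of a nontrivial self-embedding of a structure on $\kappa$ is a proper elementary substructure of size $\kappa$. So a positive answer would prove from $\AD$ that all uncountable cardinals below $\Theta$ are J\'onsson. The proofs of this known to us use $V=L(\bR)$ or $\AD^+$ (see \cite{JKSW}).

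\section{Theorems \ref{club} and \ref{all} are optimal}

In this section we assume $\AD+V=L(\wp(\bR))$ and prove Theorem~\ref{optimal}. No fine structure is needed. The argument adapts Woodin's proof of Kunen's theorem by stationary partitions, and its extension to generic embeddings (see \cite{HKP}). In the two models treated in \cite[\S9]{BS}, the results there are more precise, since they need no predicate such as our $f$.

Every set is ordinal definable from a set of reals. For $A\subseteq\bR$, let $\theta_A$ be the least nonzero ordinal that is not the range of an $\OD_A$ function on $\bR$. Allowing a real parameter does not change $\theta_A$. We have $\Theta=\sup_A\theta_A$. By the Coding Lemma, $\theta_A$ is strongly inaccessible in $\HOD_A$ (see \cite{KW}). By Wadge's lemma,
\begin{equation}\label{wadge}
\theta_A<\theta_B\ \Longrightarrow\ A\leq_wB.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{optimal}]
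\textbf{Case 1: $\theta_A=\Theta$ for some $A$.} Then every set of reals $B$ is ordinal definable from $A$ and a real. For otherwise all $\OD_A$ sets of reals are Wadge reducible to $B$, and this yields a map from $\bR$ onto $\Theta$. So every set is ordinal definable from $A$ and a real.

Let $T=V_\Theta^{\HOD_A}$. Working in $\HOD_A$, choose $f:\Theta\to\Theta$ such that for each $\xi<\Theta$ the set
\[S_\xi=\{\beta<\Theta:\cf(\beta)=\omega\text{ and }f(\beta)=\xi\}\]
is stationary. Let $N=N(T,f)$, which has size $\Theta$, and let $j:N\to N$ be elementary.

There is an $\OD_A$ family $(j_y:y\in\bR)$ of functions $\Theta\to\Theta$ that includes $j\rest\Theta$. For each $\beta<\Theta$, the set $\{j_y(\alpha):y\in\bR,\ \alpha<\beta\}$ is in $\HOD_A$ and has order type below $\Theta$, so it is bounded in $\Theta$. Hence the ordinals closed under all $j_y$ form a club that belongs to $\HOD_A$.

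Given $\xi<\Theta$, take $\beta\in S_\xi$ in this club. Since $T$ contains a cofinal $\omega$-sequence in $\beta$, we have $j(\beta)=\sup j[\beta]=\beta$. So
\[j(\xi)=j(f(\beta))=f(j(\beta))=\xi.\]

\textbf{Case 2: $\theta_A<\Theta$ for all $A$.} Let $T=V_\Theta^{\HOD}$. If $\cf(\Theta)=\omega$, let $f:\omega\to\Theta$ be cofinal, and otherwise let $f=\emptyset$. Let $N=N(T,f)$. Since $\Theta$ is a limit of inaccessibles of $\HOD$, $N$ has size $\Theta$. Let $j:N\to N$ be elementary.

\begin{claim}
$j\rest\sigma\in\HOD$ for every $\sigma<\Theta$.
\end{claim}
\begin{proof}
Say $j\rest\Theta$ is $\OD_A$, and let $\Delta=\{B\subseteq\bR:\theta_B=\theta_A\}$. There is an $\OD$ family $(j_B:B\in\Delta)$ of functions $\Theta\to\Theta$ with $j_A=j\rest\Theta$.

Choose $C$ and $C'$ with $\theta_A<\theta_C<\theta_{C'}$. By \eqref{wadge}, there is an $\OD_C$ partial map from $\bR$ onto $\Delta$. The preimages under it of the $\OD$ subsets of $\Delta$ are $\OD_C$ sets of reals, so they are Wadge reducible to $C'$. Thus the collection of $\OD$ subsets of $\Delta$ is a surjective image of $\bR$. Being wellorderable, it has size less than $\Theta$.

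For $\alpha<\Theta$, let $p_\alpha=\{B\in\Delta:j_B(\alpha)=j(\alpha)\}$. This set is $\OD$ and contains $A$. Since $\Theta$ is a cardinal, there is $p$ such that $\{\alpha:p_\alpha=p\}$ has order type greater than $\sigma$. Let $X$ be the set of $\alpha<\Theta$ for which $B\mapsto j_B(\alpha)$ is constant on $p$. Then $\ot(X)>\sigma$, and both $X$ and $j\rest X$ are in $\HOD$.

Let $g\in T$ enumerate the first $\sigma$ members of $X$. For $\xi<\sigma$ we have $j(g)(j(\xi))=j(g(\xi))$. Hence
\[j\rest\sigma=j(g)^{-1}\circ(j\rest X)\circ g\in\HOD.\qedhere\]
\end{proof}

Each $z\in T$ is the range of a bijection $h:\sigma\to z$ in $T$, and $j\rest z=j(h)\circ(j\rest\sigma)\circ h^{-1}$. So $j\rest z\in\HOD$ for all $z\in T$.

Suppose $j$ moves an ordinal below $\Theta$, and let $\lambda$ be the supremum of its critical sequence. Then $\lambda<\Theta$. This is clear if $\cf(\Theta)>\omega$, and otherwise it holds because $j$ fixes each $f(n)$. By the claim the critical sequence is in $T$, so $j(\lambda)=\lambda$. Thus $j\rest V_{\lambda+2}^{\HOD}$ is a nontrivial elementary self-embedding of $V_{\lambda+2}^{\HOD}$ that belongs to $\HOD$. This contradicts Kunen's theorem.
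\end{proof}

\end{document}
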